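\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\title{\textbf{Maslov forms and Shelukhin's quasimorphism on the Hamiltonian group}}
\author{Claude}
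\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Shelukhin's theorem that the universal cover of the Hamiltonian group of every closed symplectic manifold carries a non-trivial homogeneous quasimorphism. We average the rotation of Lagrangian planes, measured with an arbitrary connection, and add a term linear in the Hamiltonian. One integration by parts shows that the sum is homotopy invariant and independent of the connection. Suitable choices of connection then give its restriction to the fundamental group, its restriction to balls, and its agreement with the quasimorphisms of Py and Entov. Neither the Donaldson--Fujiki moment map nor the Domic--Toledo bound is used. We check separately that the result is the quasimorphism that Shelukhin defined.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

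\subsection{Introduction}

Ruelle \cite{Ru} associated to an area-preserving map of the disc the average rotation of its tangent directions. Barge and Ghys \cite{BG} used the Maslov index to obtain in this way a quasimorphism on the symplectomorphism group of a ball of any dimension. On a closed manifold $(M,\om)$ there is no trivialization against which to measure rotation. Entov \cite{En} overcame this when $c_1(TM)=0$, and Py \cite{Py} when $c_1(TM)$ is a non-zero multiple of $[\om]$.

Shelukhin \cite{Sh} removed all assumptions on $c_1$. He lets the Hamiltonian group act on the infinite-dimensional K\"ahler manifold of compatible almost complex structures. His construction rests on the theorem of Donaldson \cite{Do} and Fujiki \cite{Fu} that scalar curvature is a moment map, and on the Domic--Toledo bound for areas of geodesic triangles \cite{DT}. To compute the restrictions of the quasimorphism, and so to see that it is non-trivial, he also uses Fujiki's fibre integral formula, the classification of quasimorphisms on $\til{Sp}(2n,\R)$, and the torsion of the canonical Hermitian connection. The quasimorphism has since been related to quantization \cite{Ch} and to extension problems \cite{KKMMM}. The authors of \cite{KKMMM} describe the construction as apparently the only one available on a general closed symplectic manifold.

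Here we prove the same results without these tools. We measure rotation with \emph{any} connection. The average rotation then fails to be homotopy invariant, by a curvature integral, and this failure is cancelled by an explicit term linear in the Hamiltonian. The connection drops out of the sum, so each later computation can use whichever connection makes it trivial. Existence, non-triviality and the local type are proved completely in Sections \ref{s:forms}, \ref{s:qm} and \ref{s:local}.

Several ingredients are due to others. Averaging over the Lagrangian Grassmannian bundle, and the estimate in Lemma \ref{l:bound}, follow \cite{Ar,BG,Py}. For the canonical connection, an expression equivalent to our formula (\ref{e:Q}) up to bounded error appears in \cite[\S2.7]{Sh}, where it is deduced from the moment map construction. Identity (\ref{e:lich}) is the known triviality of Lichnerowicz cocycles on Hamiltonian vector fields; see \cite[Lemma 5.8]{DR}. Our contribution is to take (\ref{e:Q}), with an arbitrary connection, as the definition, and to derive everything from it directly. No result of \cite{Sh} is used in the proofs.

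\subsection{Preliminaries on quasimorphisms}

A function $q$ on a group is a \emph{quasimorphism} if its \emph{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. Its \emph{homogenization} $\lim q(g^k)/k$ is the unique quasimorphism at bounded distance from $q$ that is a homomorphism on each cyclic subgroup \cite{Ca}.

Throughout, $(M,\om)$ is closed and connected, of dimension $2n>0$, and
\[
V=\int_M\om^n,\qquad c=\frac nV\int_M c_1(TM)\,[\om]^{n-1}.
\]
We write $\G=Ham(M,\om)$. Elements $\til\phi$ of the universal cover $\til\G$ are represented by isotopies $\{\phi_t\}_{t\in[0,1]}$ starting at the identity. The generating vector field $X_t$ and the Hamiltonian $H_t$ satisfy $\iota_{X_t}\om=dH_t$ and $\int_MH_t\,\om^n=0$.

Angles are counted in full turns, counterclockwise. The map $\det^2:U(n)/O(n)\to S^1$ on the Lagrangian Grassmannian defines the Maslov class $[\frac1{2\pi}d\arg\det^2]$ \cite{Ar}. The Maslov quasimorphism $\tau_{Lin}$ on $\til{Sp}(2n,\R)$ is the homogenization of the variation of angle of $\det^2(A_t\ell)$ along a path $\{A_t\}$, for any Lagrangian $\ell$. Changing $\ell$, or using $\det^2$ of the unitary part of $A_t$ instead, alters this variation by a uniformly bounded amount \cite{BG}.

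Let $B\subset M$ be an embedded open ball, and fix a symplectic trivialization of $TB$. Consider isotopies generated by Hamiltonians $H^0_t$ with compact support in $B$. The \emph{Barge--Ghys quasimorphism} $\tau_B$ is the homogenization of $\int_B\tau_{Lin}(\{d_x\phi_t\})\,\om^n(x)$. The \emph{Calabi homomorphism} is $\Cal_B=\int_0^1\int_BH^0_t\,\om^n\,dt$.

\subsection{Maslov forms}

For a symplectic vector bundle $E\to N$, let $\pi:\Lag(E)\to N$ be the bundle of its Lagrangian subspaces.

\begin{df}
A one-form $\beta$ on $\Lag(E)$ is a \emph{Maslov form} with \emph{curvature} $\rho\in\Om^2(N)$ if $d\beta=-\pi^*\rho$ and the restriction of $\beta$ to each fibre represents half of the Maslov class.
\end{df}

Such forms always exist. Choose a compatible complex structure on $E$ and a unitary connection on the line bundle $(\Lambda^n_\C E)^{\otimes2}$. The pull-back of this line bundle to $\Lag(E)$ has the unit section $\det^2(\ell)=(e_1\wedge\dots\wedge e_n)^{\otimes 2}$, where $e_1,\dots,e_n$ is an orthonormal basis of $\ell$. The equation
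\[
\nabla{\det}^2=4\pi i\,\beta\otimes{\det}^2
\]
defines a Maslov form, which we call \emph{unitary}. Its curvature is half the Chern form of the connection, and so represents $c_1(E)$.

\begin{lma}\label{l:forms}
If $\beta$ is a Maslov form with curvature $\rho$, then the Maslov forms of $E$ are exactly the forms $\beta+\pi^*a+df$ with $a\in\Om^1(N)$ and $f\in C^\infty(\Lag(E))$. The curvature of such a form is $\rho-da$. In particular, it always represents $c_1(E)$.
\end{lma}

\subsection{The quasimorphism on the Hamiltonian group}

Symplectomorphisms act on $\Lag=\Lag(TM)$ by their differentials. Fix a Maslov form $\beta$ on $\Lag$, with curvature $\rho$. Fix also a Borel measure $m$ on $\Lag$ with $\pi_*m=\om^n$. For example, a compatible almost complex structure $J$ gives the measure $m_J$ that is unitarily invariant along the fibres. For a Hamiltonian isotopy $\phi=\{\phi_t\}$, let $w(\phi,\ell)$ be the integral of $\beta$ along the path $t\mapsto\phi_t\ell$, and put
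\begin{equation}\label{e:Q}
Q(\phi)=\int_{\Lag}w(\phi,\ell)\,dm(\ell)+n\int_0^1\!\!\int_MH_t\,\rho\wedge\om^{n-1}\,dt.
\end{equation}

Theorems \ref{t:main}--\ref{t:PyEn} are the results of \cite[Corollaries 1--3 and Theorems 2--4]{Sh}, stated for (\ref{e:Q}).

\begin{thm}\label{t:main}
The function $Q$ descends to a quasimorphism on $\til\G$, of defect at most $nV$ when $\beta$ is unitary. Its homogenization $\fS$ is non-zero, does not depend on $\beta$ or $m$, and is invariant under conjugation by $Symp(M,\om)$.
\end{thm}

A loop $\gamma=\{\phi_t\}_{t\in\R/\Z}$ in $\G$ defines a bundle $P_\gamma\to S^2$. It is obtained by gluing $D_-\times M$ to $D_+\times M$, for two discs $D_\pm$, by the boundary map $\Phi(t,x)=(t,\phi_tx)$. We orient $S^2$ so that $t$ increases along $\partial D_+$. Let $c_1^V$ be the first Chern class of the vertical tangent bundle. Let $u$ be the coupling class, characterized by $u|_M=[\om]$ and $u^{n+1}=0$. Following \cite{LMP}, set $I_{c_1}(\gamma)=\int_{P_\gamma}c_1^Vu^n$.

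\begin{thm}\label{t:loops}
On $\pi_1(\G)$ we have $\fS=I_{c_1}$.
\end{thm}

\begin{thm}\label{t:local}
On isotopies supported in an embedded ball $B$ we have $\fS=\frac12\tau_B-c\Cal_B$.
\end{thm}

The definitions of the quasimorphisms $\fS_{Py}$ and $\fS_{En}$ of Py and Entov are recalled in Section \ref{s:PyEn}, with the signs used in \cite{Sh}.

\begin{thm}\label{t:PyEn}
If $c_1(TM)=\kappa[\om]$ with $\kappa\ne0$, then $2\fS=-\fS_{Py}$. If $c_1(TM)=0$, then $2\fS=\fS_{En}$ on $\til\G$.
\end{thm}

\subsection{The relation to moment maps}

This subsection is not needed for Theorems \ref{t:main}--\ref{t:PyEn}. It connects them with the original definition.

Let a Lie group $G$, possibly infinite-dimensional, act on a symplectic manifold $(\X,\Om)$ preserving $\Om$. Write $\bar\xi$ for the vector field induced by $\xi\in Lie(G)$. An \emph{equivariant moment map} is a linear map $\mu:Lie(G)\to C^\infty(\X)$ with $\iota_{\bar\xi}\Om=-d\mu(\xi)$ and $\mu(Ad_g\xi)(gx)=\mu(\xi)(x)$. Suppose that $\pi_1(\X)=\pi_2(\X)=0$, and that paths $[x,y]$ from $x$ to $y$ are given with $g[x,y]=[gx,gy]$. For a path $\{g_t\}$ starting at the identity, Shelukhin defines
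\begin{equation}\label{e:nu}
\nu_x(\{g_t\})=\int_D\Om-\int_0^1\mu(\dot g_tg_t^{-1})(g_tx)\,dt,
\end{equation}
where the disc $D$ is bounded by $\{g_tx\}$ followed by $[g_1x,x]$. For a loop, the same expression with $D$ bounded by $\{g_tx\}$ alone is the \emph{Action homomorphism} $\mathcal A_\mu$, which generalizes Weinstein's \cite{We}.

For $G=\G$, he takes the space $\J$ of compatible almost complex structures, with the action $\phi\cdot J=\phi_*J$ and the fibrewise geodesics as paths. Each $J\in\J$ has a canonical connection $\nabla$ \cite{Ga}. It preserves $J$ and $\om$, and its torsion satisfies $T(JX,Y)=T(X,JY)$. Let $\beta_J$ be the induced unitary Maslov form and $\rho_J$ its curvature. The Hermitian scalar curvature is given by $S(J)\,\om^n=n\rho_J\wedge\om^{n-1}$. Put
\begin{equation}\label{e:DF}
\sigma_J(A,A')=-\frac1{8\pi}\tr(JAA'),\qquad \Om=\int_M\sigma\,\om^n,\qquad \mu(H)(J)=-\int_MH\,S(J)\,\om^n.
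\end{equation}
This is the Donaldson--Fujiki pair. Its normalization is verified in Remark \ref{r:DF}.

\begin{thm}\label{t:same}
For $\beta=\beta_J$ and $m=m_J$ we have $\nu_J(\{\phi_t^{-1}\})=-Q(\{\phi_t\})$. Hence $\nu_J$ is a quasimorphism on $\til\G$ with homogenization $\fS$, and $\mathcal A_\mu=I_{c_1}$.
\end{thm}

\begin{rmk}
Signs and factors of $2\pi$ depend on conventions, and all our formulas refer to the ones fixed above. They are chosen so that Theorems \ref{t:loops}--\ref{t:PyEn} read as in \cite{Sh}. That paper uses the form $-2\pi\Om$, which multiplies the moment map and $\nu_J$ by $-2\pi$. It also uses the opposite sign for Hamiltonians, which reverses the sign of $\Cal_B$.
\end{rmk}

For completeness we also prove the abstract principle \cite[Theorem 1]{Sh}. Here our argument only condenses the original one into a single application of Stokes' formula.

\begin{thm}\label{t:general}
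In the setting of (\ref{e:nu}), suppose that the triangles $[x,y]+[y,z]+[z,x]$ bound uniformly bounded $\Om$-area. Then $\nu_x$ is a quasimorphism on $\til G$. Its homogenization does not depend on $x$ and equals $\mathcal A_\mu$ on $\pi_1(G)$.
\end{thm}

\subsection{Application to Sobolev distances and commutator length}

For $p\geq1$, let $\|\til\phi\|_{2,p}$ be the infimum of $\int_0^1\|H_t\|_{W^{2,p}}\,dt$ over the isotopies representing $\til\phi$. The case $p=2$ of the following corollary is in \cite{Sh}.

\begin{cor}\label{c:sob}
We have $|Q(\til\phi)|\le \mathrm{const}\cdot\|\til\phi\|_{2,p}$ for every $p\ge1$, so these norms are unbounded on $\til\G$. Moreover, $\fS$ is not a homomorphism, and commutator length is unbounded on $\til\G$.
\end{cor}

\section{Proofs}

\subsection{Two lemmas on Maslov forms}\label{s:forms}

\begin{proof}[Proof of Lemma \ref{l:forms}]
Clearly $\beta+\pi^*a+df$ is a Maslov form with curvature $\rho-da$. Conversely, the difference $\delta$ of two Maslov forms is exact on each fibre. Let $f$ be its fibrewise primitive with mean zero for a smooth family of probability measures on the fibres. Then $\delta-df$ vanishes on vertical vectors, and its differential is a pull-back. By Cartan's formula it is invariant under vertical vector fields. The fibres are connected, so it has the form $\pi^*a$.
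\end{proof}

\begin{lma}\label{l:bound}
There is a constant $C$, depending only on $\beta$, such that $|w(\phi,\ell)-w(\phi,\ell')|\le C$ for all isotopies $\phi$ and all $\ell,\ell'$ in the same fibre. If $\beta$ is unitary, one can take $C=n$.
\end{lma}

\begin{proof}
A summand $\pi^*a$ of $\beta$ does not affect the difference, and a summand $df$ changes it by at most $4\max|f|$. So we may assume that $\beta$ is unitary.

In $\C^n$, the Lagrangians transverse to $i\R^n$ are the spaces $(1+iW)\R^n$ with $W$ real symmetric. They form a connected set, on which $\frac1{4\pi}d\arg\det^2=\frac1{2\pi}d\tr\arctan W$. Since $|\tr\arctan W|<n\pi/2$, the integral of $\beta$ along any path that lies in one fibre and stays transverse to a fixed Lagrangian is less than $n/2$ in absolute value.

Choose a Lagrangian transverse to both $\ell$ and $\ell'$, and a path $\ell_s$ from $\ell$ to $\ell'$ that stays transverse to it. The square $(s,t)\mapsto\phi_t\ell_s$ projects to a curve in $M$, so $d\beta$ vanishes on it. By Stokes' formula,
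\[
w(\phi,\ell')-w(\phi,\ell)=\int_{\{\phi_1\ell_s\}}\beta-\int_{\{\ell_s\}}\beta .
\]
Both paths on the right are of the kind just considered.
\end{proof}

\subsection{The construction of the quasimorphism}\label{s:qm}

We prove Theorem \ref{t:main}, except for $\fS\ne0$, which is shown in Section \ref{s:local}. If $\iota_X\om=dH$ and $a$ is a one-form on $M$, then $a(X)\,\om^n=n\,a\wedge dH\wedge\om^{n-1}$. Integration by parts gives
\begin{equation}\label{e:parts}
\int_Ma(X)\,\om^n=n\int_MH\,da\wedge\om^{n-1}.
\end{equation}

\emph{Homotopy invariance.} Let $\phi^s_t$ be a homotopy of Hamiltonian isotopies with fixed endpoints. Let $X,Y$ be its velocity fields in the directions $t,s$, with normalized Hamiltonians $H,K$. Then $K$ vanishes at $t=0,1$, and the standard homotopy formula \cite{Ba} reads $\partial_sH=\partial_tK+X(K)$. Hence the $s$-derivative of the second term of (\ref{e:Q}) is
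\[
n\int_0^1\!\!\int_MX(K)\,\rho\wedge\om^{n-1}\,dt.
\]
Since $d\beta=-\pi^*\rho$, we have $\partial_sw(\phi^s,\ell)=\int_0^1\rho(X,Y)(\phi^s_tx)\,dt$, where $x=\pi(\ell)$. The maps $\phi^s_t$ preserve volume, so the $s$-derivative of the first term is $\int_0^1\int_M\rho(X,Y)\,\om^n\,dt$. Apply (\ref{e:parts}) to the one-form $\iota_X\rho$ and the field $Y$:
\begin{equation}\label{e:lich}
\int_M\rho(X,Y)\,\om^n=n\int_MK\,\Lie_X(\rho\wedge\om^{n-1})=-n\int_MX(K)\,\rho\wedge\om^{n-1}.
\end{equation}
The two derivatives cancel.

\emph{The defect.} Represent $\til\psi\til\phi$ by $\{\phi_t\}$ followed by $\{\psi_t\phi_1\}$. The Hamiltonians are concatenated, so the second term of (\ref{e:Q}) is additive. Also $w(\psi\phi,\ell)=w(\phi,\ell)+w(\psi,\phi_1\ell)$. Therefore
\begin{equation}\label{e:defect}
Q(\til\psi\til\phi)-Q(\til\psi)-Q(\til\phi)=\int_{\Lag}w(\psi,\cdot)\,d(\phi_{1*}m)-\int_{\Lag}w(\psi,\cdot)\,dm.
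\end{equation}
Both measures project to $\om^n$, and $w(\psi,\cdot)$ oscillates by at most $C$ on each fibre. So the right side is at most $CV$ in absolute value.

\emph{Independence of choices.} For the same reason, changing $m$ changes $Q$ by at most $CV$. Adding $df$ to $\beta$ changes $Q$ by at most $2V\max|f|$. Adding $\pi^*a$ to $\beta$ changes $Q$ by
\[
\int_0^1\Big(\int_Ma(X_t)\,\om^n-n\int_MH_t\,da\wedge\om^{n-1}\Big)dt,
\]
which is zero by (\ref{e:parts}). By Lemma \ref{l:forms}, $\fS$ depends on neither $\beta$ nor $m$.

Finally, for $g\in Symp(M,\om)$, the value $Q(g\til\phi g^{-1})$ computed with $(\beta,m)$ equals $Q(\til\phi)$ computed with $(g^*\beta,g^{-1}_*m)$. Thus $\fS$ is conjugation-invariant.\qed

\subsection{The restriction to the fundamental group}

\begin{proof}[Proof of Theorem \ref{t:loops}]
By (\ref{e:defect}), $Q$ is additive on loops, so $\fS(\gamma)=Q(\gamma)$. Let $\chi$ be a function on each disc $D_\pm$ that equals $1$ near the boundary and $0$ near the centre. We pull back $\beta$, $\rho$ and $\om$ to products without changing notation.

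On $S^1\times\Lag$, both $\beta$ and $\Phi^*\beta$ are Maslov forms. Hence $\Phi^*\beta=\beta+\pi^*a+df$ for a one-form $a$ on $S^1\times M$. Integrating over $S^1\times\{\ell\}$ gives
\begin{equation}\label{e:loop}
w(\gamma,\ell)=\int_{S^1\times\{\pi(\ell)\}}a.
\end{equation}
The forms $\beta$ over $D_+$ and $\beta+\pi^*(\chi a)+d(\chi f)$ over $D_-$ glue to a Maslov form of the vertical tangent bundle. Its curvature represents $c_1^V$. We also have $\Phi^*(\om+d(H_t\,dt))=\om$. So $c_1^V$ and $u$ are represented by the following closed forms:
\[
\begin{array}{c|cc}
 & \text{on }D_-\times M & \text{on }D_+\times M\\ \hline
c_1^V & \rho-d(\chi a) & \rho\\
u & \om & \om+d(\chi H_t\,dt)
\end{array}
\]
The condition $u^{n+1}=0$ holds because $H_t$ has mean zero. Now $\rho\wedge\om^n=0$, the square of $d(\chi H_t\,dt)$ vanishes, and $t$ decreases along $\partial D_-$. Stokes' formula therefore gives
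\[
\int_{P_\gamma}c_1^Vu^n=\int_{S^1\times M}a\wedge\om^n+n\int_0^1\!\!\int_MH_t\,\rho\wedge\om^{n-1}\,dt.
\]
By (\ref{e:loop}), this is $Q(\gamma)$.
\end{proof}

\subsection{The local type and non-triviality}\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let the Hamiltonians $H^0_t$ be supported in a compact set $B_0\subset B$. The trivialization of $TB$ gives the Maslov form $\beta_0=\frac1{4\pi}d\arg\det^2$ over $B$, with zero curvature. Write $\beta_0-\beta=\pi^*a+df$ over $B$. After cutting off $a$ and $f$, we may assume that $\beta=\beta_0$ over a neighbourhood of $B_0$.

We have $H_t=H^0_t-V^{-1}\int_BH^0_t\,\om^n$ and $H^0_t\rho=0$. So the second term of (\ref{e:Q}) is exactly $-c\Cal_B$. In the first term, $w(\phi,\ell)$ vanishes outside $B_0$. Over $x\in B$, the number $2w(\phi,\ell)$ is the variation of angle of $\det^2(d_x\phi_t\,\ell)$, which is at uniformly bounded distance from $\tau_{Lin}(\{d_x\phi_t\})$. All powers of $\til\phi$ are supported in $B_0$, and homogenizing gives the theorem.
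\end{proof}

To see that $\fS\neq0$, take a Darboux ball $B=\{r<\varepsilon\}\subset\C^n$, where $r=\pi|z|^2$ and $|c|\varepsilon<n^2$. Let $H^0=h(r)$ be non-zero and compactly supported in $B$, with $h'\le0$. Its flow is $\phi_t(z)=e^{-2\pi ith'(r)}z$. On a Lagrangian $\ell$ containing $iz$ the form $dr$ vanishes, so $d_z\phi_t|_\ell$ is multiplication by $e^{-2\pi ith'(r)}$. Hence $\det^2(d_z\phi_t\,\ell)$ makes $-2nh'(r)$ turns per unit time. The function $r$ pushes $\om^n$ forward to $nr^{n-1}dr$, so
\[
\tfrac12\tau_B=-n^2\int_0^\varepsilon h'(r)\,r^{n-1}dr,\qquad \Cal_B=-\int_0^\varepsilon h'(r)\,r^n\,dr.
\]
Thus $\fS(\til\phi)=\int_0^\varepsilon|h'(r)|\,(n^2-cr)\,r^{n-1}dr>0$. This completes the proof of Theorem \ref{t:main}.\qed

\subsection{The quasimorphisms of Py and Entov}\label{s:PyEn}

\begin{proof}[Proof of Theorem \ref{t:PyEn}]
Suppose that $c_1(TM)=\kappa[\om]$ with $\kappa\neq0$. Choose the unitary connection so that $\rho=\kappa\om$. The second term of (\ref{e:Q}) then vanishes. Py lifts $\phi_t$ to a connection-preserving isotopy $\wh\phi_t$ of the unit circle bundle of $(\Lambda^n_\C TM)^{\otimes2}$, whose vertical velocity is a constant multiple of $H_t$. He writes $\det^2(\phi_t\ell)=e^{2\pi i\vartheta(t)}\wh\phi_t(\det^2\ell)$. Then $\fS_{Py}$ is the homogenization of $-\int_M\inf_\ell(\vartheta(1)-\vartheta(0))\,\om^n$, the infimum being taken in each fibre. By the definition of $\beta$,
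\[
\vartheta(1)-\vartheta(0)=2w(\phi,\ell)+\mathrm{const}\int_0^1H_t(\phi_tx)\,dt,\qquad x=\pi(\ell).
\]
The last term integrates to zero over $M$. Lemma \ref{l:bound} now gives $\fS_{Py}=-2\fS$.

Suppose that $c_1(TM)=0$. Entov takes a unitary frame of $TM$ over the complement $U$ of a compact triangulated set of codimension at least $3$. For almost every $x$ the orbit of $x$ stays in $U$, and in this frame $\det^2(d_x\phi_t)$ has a variation of angle $\alpha(x)$. The function $\alpha$ is integrable, and $\fS_{En}$ is the homogenization of $\int_M\alpha\,\om^n$.

The frame gives a unit section $s'$ of $(\Lambda^n_\C TM)^{\otimes2}$ over $U$. This line bundle is trivial over $M$, and $H^1(M;\Z)\cong H^1(U;\Z)$. So there is a global unit section $s$ with $s=e^{2\pi if}s'$ for a function $f:U\to\R$. Choose the connection for which $s$ is parallel. Then $\rho=0$, and
\[
\alpha(x)=2w(\phi,\ell)+f(\phi_1x)-f(x)+O(1),
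\]
with a bound independent of $\phi$ and $\ell$. In particular $f\circ\phi_1-f$ is integrable. Its integral is zero: this is clear for the bounded truncations of $f$, and dominated convergence applies. Hence $\fS_{En}=2\fS$.
\end{proof}

\subsection{The comparison with the moment map construction}

\begin{proof}[Proof of Theorem \ref{t:same}]
We construct a primitive of $\Om$ whose integral along the orbit of $J$ gives the first term of (\ref{e:Q}).

\emph{A primitive.} Fix a Lagrangian $\ell\subset T_xM$. On the space of compatible complex structures of $T_xM$, define a one-form by $\lambda_\ell(A)=\frac1{4\pi}\tr(\Pi A)$. Here $A$ is a tangent vector at $J$, and $\Pi$ is the projection onto $\ell$ along $J\ell$. Differentiating the relations $\Pi|_\ell=1$ and $\Pi J|_\ell=0$ in the direction $A$, we find in the splitting $\ell\oplus J\ell$ that
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}p&q\\q&-p\end{pmatrix},\qquad d\Pi(A)=\begin{pmatrix}0&-p\\0&0\end{pmatrix}.
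\]
Hence $4\pi\,d\lambda_\ell(A,A')=\tr(p'q-pq')=-\frac12\tr(JAA')$, that is, $d\lambda_\ell=\sigma$. Now fix $J\in\J$. Then $\Lambda=\int_{\Lag}\lambda_\ell\,dm_J(\ell)$ is a primitive of $\Om$.

The form $\Lambda$ vanishes along geodesics through $J$. Indeed, at a point $x$ such a geodesic is $J_s=e^{s\xi}Je^{-s\xi}$, with $\xi$ symmetric and anticommuting with $J$. In a unitary basis of eigenvectors of $\xi$, complex conjugation $k$ commutes with $\xi$. So $kJ_sk=-J_s$, which gives $\lambda_{k\ell}(\dot J_s)=-\lambda_\ell(\dot J_s)$. Since $k$ preserves the unitarily invariant measure on Lagrangians, the average is zero.

\emph{A pointwise identity.} Let $X$ be a symplectic vector field and $\wh X$ its lift to $\Lag$. We claim that
\begin{equation}\label{e:point}
\beta_J(\wh X)(\ell)=-\lambda_\ell(\Lie_XJ)-\tfrac1{4\pi}\dv(JX).
\end{equation}
For any vector field $Z$, put $F_Z=\nabla_Z-\Lie_Z$. This is the endomorphism $v\mapsto\nabla_vZ+T(Z,v)$, the covariant derivative of the linearized flow of $Z$. Since $\nabla$ preserves $J$ and $\om^n$, we have $\Lie_ZJ=JF_Z-F_ZJ$ and $\dv Z=\tr F_Z$. As observed in \cite[\S2.6]{Sh}, the torsion condition gives
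\[
\dv(JX)=\tr\big(J\nabla X+T(X,J\,\cdot)\big)=\tr(JF_X).
\]
Write $F_X$ in blocks $F_{ij}$ with respect to $\ell\oplus J\ell$. The complex determinant of a frame of $\ell$ turns with angular speed $\tr F_{21}$ radians per unit time. Therefore
\[
4\pi\beta_J(\wh X)=2\tr F_{21},\qquad 4\pi\lambda_\ell(\Lie_XJ)=-\tr F_{21}-\tr F_{12},\qquad \dv(JX)=\tr F_{12}-\tr F_{21},
\]
and (\ref{e:point}) follows.

\emph{Conclusion.} The path $\phi_t^{-1}\cdot J=\phi_t^*J$ has velocity $\phi_t^*\Lie_{X_t}J$. By naturality, $\lambda_\ell(\phi_t^*\Lie_{X_t}J)=\lambda_{\phi_t\ell}(\Lie_{X_t}J)$. Integrate (\ref{e:point}) along $\phi_t\ell$ and then over $m_J$. The divergence term integrates to zero, and the geodesic part of $\partial D$ contributes nothing. So
\[
\int_D\Om=\int_{\{\phi_t^*J\}}\Lambda=-\int_{\Lag}w(\phi,\ell)\,dm_J(\ell).
\]
The isotopy $\{\phi_t^{-1}\}$ has Hamiltonian $-H_t\circ\phi_t$, and $\mu(-H_t\circ\phi_t)(\phi_t^*J)=\int_MH_t\,S(J)\,\om^n$. Thus $\nu_J(\{\phi_t^{-1}\})=-Q(\{\phi_t\})$. The other claims follow from Theorems \ref{t:main} and \ref{t:loops}.
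\end{proof}

\begin{rmk}\label{r:DF}
Identity (\ref{e:point}) also proves that (\ref{e:DF}) is a moment map. Let $X$ have Hamiltonian $H$ and flow $\phi_t$. Let $J_s$ be a path through $J$ with velocity $A$, and let dots denote $\partial_s$ at $s=0$. Put $b(\ell)=\lambda_\ell(A)$. Evaluating $d\lambda_\ell=\sigma$ on the family $\phi_t^*J_s$ gives $\partial_s\lambda_\ell(\Lie_XJ_s)=\sigma(A,\Lie_XJ)+\wh Xb$. By the proof of Lemma \ref{l:forms}, $\dot\beta=\pi^*a+df$ and $\dot\rho=-da$. So the derivative of (\ref{e:point}) is
\[
a(X)-\sigma(\Lie_XJ,A)+\tfrac1{4\pi}\dv(AX)=-\wh X(f+b).
\]
The left side is a function on $M$. Integrate along the flow for time $t$, and then over $m_J$. The right side stays bounded as $t\to\infty$, so the left side has mean zero. With (\ref{e:parts}) this yields
\[
\Om(\Lie_XJ,A)=\int_Ma(X)\,\om^n=-\int_MH\dot S\,\om^n=d\mu(H)(A).
\]
Since $X$ acts on $\J$ by $-\Lie_XJ$, this is the moment map equation. Equivariance follows from $S(\phi^*J)=S(J)\circ\phi$.
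\end{rmk}

\subsection{The general principle}

\begin{proof}[Proof of Theorem \ref{t:general}]
For a map $(g,x):[0,1]^2\to G\times\X$, put $\theta=\mu(g^{-1}dg)(x)$. Then
\begin{equation}\label{e:cartan}
(g\cdot x)^*\Om-x^*\Om=d\theta.
\end{equation}
Indeed, let $\eta=g^{-1}\partial_sg$ and $\xi=g^{-1}\partial_tg$. On $(\partial_s,\partial_t)$ the left side equals
\[
\Om(\bar\eta,\bar\xi)+d\mu(\xi)(\partial_sx)-d\mu(\eta)(\partial_tx).
\]
By equivariance and the Maurer--Cartan equation, $\Om(\bar\eta,\bar\xi)=\mu([\xi,\eta])=\mu(\partial_s\xi-\partial_t\eta)$. This proves (\ref{e:cartan}).

Since $H_1(\X)=H_2(\X)=0$, every one-cycle bounds a well-defined area, which is additive and $G$-invariant. By equivariance, the last integral in (\ref{e:nu}) is the integral of $\theta$ along $(g_t,x)$. Apply Stokes' formula to (\ref{e:cartan}). With $x$ constant, it shows that $\nu_x$ is invariant under homotopies with fixed endpoints. With $g=g_t$ and $x=[x,y](s)$, it gives
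\[
\nu_y(\til g)-\nu_x(\til g)=\area\big([gx,gy]+[gy,y]-[x,y]-[gx,x]\big).
\]
Represent $\til g\til h$ by $\{g_t\}$ followed by $\{gh_t\}$. Since $g^{-1}dg$ is left-invariant, the integrals of $\theta$ add, and
\[
\nu_x(\til g\til h)-\nu_x(\til g)-\nu_x(\til h)=\area\big([ghx,x]-[ghx,gx]-[gx,x]\big).
\]
The degenerate triangles $(x,x,x)$ and $(x,y,x)$ show that replacing $-[x,y]$ by $[y,x]$ changes an area by a bounded amount. Hence both right sides are bounded. On loops, $\nu_x=\mathcal A_\mu+\area([x,x])$, and the last displayed formula shows that $\mathcal A_\mu$ is additive. So the homogenization equals $\mathcal A_\mu$ there.
\end{proof}

\subsection{The Sobolev bound}

\begin{proof}[Proof of Corollary \ref{c:sob}]
The lift $\wh X$ depends linearly on the one-jet of $X$, and $\Lag$ is compact. Hence $|\beta(\wh X)|\le\mathrm{const}\cdot(|X|+|\nabla X|)$ pointwise. Since $\phi_t$ preserves volume, (\ref{e:Q}) gives $|Q(\til\phi)|\le\mathrm{const}\cdot\|\til\phi\|_{2,1}$, and H\"older's inequality gives the other $p$. The function $Q$ is unbounded because $\fS\ne0$.

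By Banyaga's theorem \cite{Ba}, $\til\G$ equals its commutator subgroup. So the non-zero function $\fS$ is not a homomorphism. It is unbounded, but bounded on products of any fixed number of commutators. Hence commutator length is unbounded.
\end{proof}

\section{Discussion}

\begin{enumerate}
\item Formula (\ref{e:Q}), with unitary $\beta$ and compactly supported Hamiltonians, also defines a quasimorphism on an open symplectic manifold of finite volume, a case treated in \cite{Sh} as well. The constant $n$ in Lemma \ref{l:bound} does not need compactness, and (\ref{e:parts}) holds for compactly supported $H$. For independence of $\beta$, note that $f$ is bounded over the support of a given isotopy and all its powers. For an open set $U\subsetneq M$, restricting $\beta$ and renormalizing the Hamiltonian gives $Q_M=Q_U-c\Cal_U$ exactly.

\item The Hamiltonian assumption is used only to correct for the curvature and to compare connections. If $\rho=0$, the first term of (\ref{e:Q}) is by itself a quasimorphism on $\til{Symp}_0(M,\om)$, as in \cite{En}. In general no extension of $\fS$ to this group exists \cite{KKMMM}.
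\end{enumerate}

\end{document}
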